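\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\uE}{\underline{E}}
\newcommand{\un}{\underline{n}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
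\numberwithin{equation}{section}

\title{Instantaneous Depletion and the Gevrey Threshold\\
for the Paraxial Zakharov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T.~Colin and G.~M\'etivier showed in \cite{CM} that the nonzero constant states of the
periodic Zakharov system without longitudinal dispersion are strongly unstable in Sobolev
spaces. We prove that the instability occurs at every initial datum, and in every Gevrey
class of index larger than $4$. In an arbitrarily short time, the density becomes
arbitrarily large in $L^1$ and the whole mass of the field passes to high frequencies.
The range is optimal: the Cauchy problem is well posed for indices up to and including $4$.
We also prove that generic Sobolev data have no local solution of the same regularity.
\end{abstract}

\tableofcontents

\section{Introduction}

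A laser beam travelling through a plasma excites ion acoustic waves, which in turn scatter
the beam. In the paraxial regime, the envelope $E$ of the field and the real variation $n$
of the density obey (see \cite{SS})
\begin{equation}\label{Z}
\left\{\begin{aligned}
& i(\D_t+\D_z)E+\Delta_xE=nE,\\
& (\D_t^2-\Delta_x)n=\Delta_x|E|^2 .
\end{aligned}\right.
\end{equation}
Here $z$ is the coordinate along the beam and $x=(x_1,x_2)$. We prescribe
\begin{equation}\label{data}
(E,n,\D_tn)_{|t=0}=U_0=(E_0,n_0,n_1).
\end{equation}

On $\RR^3$, local well-posedness in Sobolev spaces is due to Linares, Ponce and Saut
\cite{LPS}. The required regularity was lowered by Barros and Linares \cite{BL}, and then
by Herr, Kato, Kinoshita and Spitz \cite{HKKS}. These proofs rely on local smoothing, which
is not available on the torus
\[
\TT=\RR/2\pi Z\ZZ\times(\RR/2\pi\ZZ)^2,\qquad Z>0,
\]
where we work from now on. In this setting, Colin and M\'etivier \cite{CM} constructed
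solutions whose data tend in $H^s$ to a \emph{constant} state $(\uE,0,0)$, $\uE\ne0$, and
whose densities tend to infinity in $L^2$ at times tending to $0$. They also suggested that
the problem is well posed in the Gevrey classes of index at most $2$. For a related boundary
value problem, M\'etivier \cite{M2} proved the instability of constant states and the existence
of analytic solutions. To our knowledge, \cite{CM} has remained the strongest result on the
periodic Cauchy problem.

\bigbreak
Our aim is to find which data are unstable, and in which spaces. Frequencies are written
$p=(\zeta,\eta)\in Z^{-1}\ZZ\times\ZZ^2$, with $|p|=|\zeta|+|\eta|$. A \emph{weight} is a
subadditive function $\omega:[0,\infty[^2\to[1,\infty[$, nondecreasing in each variable.
We write $\omega(p)=\omega(|\zeta|,|\eta|)$. For $\rho>0$, let $\GG^\omega_\rho$ be the space
of data, with $n_0$ and $n_1$ real, such that
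\begin{equation}\label{norm}
\|U_0\|_{\omega,\rho}=\sum_pe^{\rho\omega(p)}
\Big(\Lambda|\hat E_0(p)|+\beta|\hat n_0(p)|+\frac{\beta}{1+|\eta|}|\hat n_1(p)|\Big)<\infty,
\end{equation}
where
\[
\Lambda=1+|\zeta|^{1/2}+|\eta|,\qquad
g=\big(1+\min(|\zeta|^{1/2},|\eta|)\big)^{1/2},\qquad
\beta=\frac{\Lambda g}{1+|\eta|}.
\]
These polynomial factors satisfy $1\le\beta\le\Lambda$. Their exact form matters only in
Section~\ref{s6}. The behavior of the Cauchy problem is decided by the number
\[
\vartheta(\omega)=\liminf_{N\to\infty}\ N^{-1/2}\,\omega(N^2,N).
\]

\begin{theo}\label{th1}
Let $\vartheta(\omega)=0$ and $\rho>0$. For every $U_0\in\GG^\omega_\rho$ there are times
$T_q\to0$ and smooth solutions $(E_q,n_q)$ of \eqref{Z} on $[0,T_q]\times\TT$, analytic in
$(z,x)$, such that, as $q\to\infty$,
\begin{align}
&(E_q,n_q,\D_tn_q)_{|t=0}\to U_0\quad\text{in }\GG^\omega_\rho,\label{c1}\\
&\|n_q(T_q)\|_{L^1(\TT)}\to\infty,\label{c2}\\
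&E_q(T_q)\rightharpoonup0\ \text{ weakly in }L^2(\TT),\qquad
\|E_q(T_q)\|_{L^2}\to\|E_0\|_{L^2}.\label{c3}
\end{align}
The same holds with $\GG^\omega_\rho$ replaced by $H^s(\TT)^3$, $s\ge0$, or by $C^\infty(\TT)^3$.
\end{theo}

The condition on $\omega$ is necessary. Let
$\XX^\omega_\rho(T)\subset C^0([0,T];\GG^\omega_\rho)$ be the space of triples $(E,n,\D_tn)$
whose norm is given by \eqref{norm}, with the modulus of each Fourier coefficient replaced
by its supremum over $[0,T]$.

\begin{theo}\label{th2}
Let $\vartheta(\omega)>0$. For every $A>0$ there is $K$ such that, for all $\rho>0$ and all data
with $\|U_0\|_{\omega,\rho}\le A$, the problem \eqref{Z} \eqref{data} has a solution in
$\XX^\omega_{\rho/2}(T)$, with $T=\min(1,\rho/2K)$. This solution is a Lipschitz function of $U_0$,
and it is unique in $\bigcup_{\rho'>0}\XX^\omega_{\rho'}(T)$.
\end{theo}

Consider for instance $\omega=1+|\zeta|^{1/\gamma_1}+|\eta|^{1/\gamma_2}$ with
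$\gamma_1,\gamma_2\ge1$, which measures Gevrey regularity of index $\gamma_1$ in $z$ and
$\gamma_2$ in $x$. Then \emph{the problem is well posed if and only if $\gamma_1\le4$ or
$\gamma_2\le2$}. This confirms the suggestion of \cite{CM}, and shows that the threshold for
the isotropic classes is $4$.

Theorem~\ref{th1} contains the theorem of \cite{CM}. It applies to all data, including
$U_0=0$, and its conclusion is stronger. In \cite{CM} the perturbation of the \emph{field}
remains small. Here the instability is followed until it saturates, and \eqref{c3} says that
nothing is left of the original beam.

In Sobolev spaces, existence fails as well. For $s>0$ and $s+s'\ge0$, the products in \eqref{Z}
are defined on $H^s\times H^{s'}$, and solutions are understood in the sense of distributions.

\begin{theo}\label{th3}
Let $s>0$, $s'\ge-s$ and $s''\in\RR$. The data for which \eqref{Z} \eqref{data} has a solution
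$(E,n)\in L^\infty([0,T];H^s\times H^{s'})$, for some $T>0$, form a meagre subset of
$H^s\times H^{s'}\times H^{s''}$.
\end{theo}

This last statement allows no loss of derivatives. We do not decide whether generic $C^\infty$
data have solutions of finite regularity, nor whether Sobolev solutions are unique.

\bigbreak
The resonance behind these results is the one found in \cite{CM}. Expansions in powers of a
growing mode were used by Grenier \cite{Gr}. The construction of unstable solutions by a
Cauchy--Kovalevskaya argument comes from M\'etivier \cite{M1}, and was carried to Gevrey classes by
Morisse \cite{Mo}. Resonant instabilities of non-constant WKB solutions are studied by Lu and
Texier \cite{LT}, and norm inflation at general data, in negative Sobolev spaces, by Oh \cite{Oh}.
Non-existence of Sobolev solutions is proved for non-hyperbolic first order systems in \cite{M1},
and for another laser-plasma model by Kondo and Okamoto \cite{KO}.

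\section{The depletion mechanism}\label{s2}

This section is formal, except for \eqref{mass} and for the fact that \eqref{prof} solves
\eqref{3w}. We denote by $\la\cdot\ra$ the mean value in $x$. Let $(\uE,\un)$ be a smooth
solution. The first equation in \eqref{Z} gives $(\D_t+\D_z)\la|\uE|^2\ra=0$, so that
\begin{equation}\label{mass}
M(t,z):=\la|\uE|^2\ra=M_0(z-t).
\end{equation}
Given a large $\xi\in\ZZ^2$, set $k=|\xi|$, choose $m\in Z^{-1}\ZZ$ with $|m-k^2-k|\le1/Z$, and let
\begin{equation}\label{theta}
\kappa=\sqrt{k/2},\qquad\tau=m-k^2=k+O(1),\qquad\theta=\tau t+\xi\cdot x-mz.
\end{equation}
The phase $\theta$ is characteristic for the Schr\"odinger operator and almost characteristic
for the wave operator. When $\uE$ is constant, the corresponding wave grows at the rate
$\kappa|\uE|$, to leading order \cite{CM}. In general we measure the growth by a real phase
$\varphi(t,z)$, and put
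\begin{equation}\label{w}
w=h\,e^{i\theta+\kappa\varphi},\qquad\mu=(\D_t+\D_z)\varphi,\qquad\nu=\D_t\varphi,
\end{equation}
where $0<h<1$. We try
\[
E\approx P+a,\qquad n\approx\un+\kappa(b+\bar b).
\]
Here $P,a,b$ are power series in $(w,\bar w)$ with slowly varying coefficients. The beam $P$ does
not oscillate, while $a$ and $b$ oscillate like $e^{i\theta}$. If the direction of $\xi$ is generic, the
modes $e^{i\theta+i\eta\cdot x}$ with $\eta\ne0$ are far from characteristic for the Schr\"odinger
operator. Hence the coefficients of $a$ should not depend on $x$. With
$\cE=w\D_w+\bar w\D_{\bar w}$, the resonant terms of leading order give
\begin{equation}\label{3w}
\mu\,\cE P=-i\bar ba,\qquad\mu\,\cE a=-i\la bP\ra,\qquad\nu\,\cE b=ia\bar P.
\end{equation}
Suppose that $\varphi$ satisfies the eikonal equation
\begin{equation}\label{eik}
\mu\nu=M.
\end{equation}
Then, writing $\uE^*$ for the conjugate of $\uE$, a solution of \eqref{3w} is
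\begin{equation}\label{prof}
P=\uE\,\frac{1-w\bar w}{1+w\bar w},\qquad
a=\frac{2\sqrt M\,w}{1+w\bar w},\qquad
b=\frac{2i\sqrt M\,\uE^*}{\nu}\,\frac{w}{1+w\bar w}.
\end{equation}
This follows at once from \eqref{mass}, \eqref{eik} and the identities
\[
\cE\frac{w}{1+w\bar w}=\frac{w(1-w\bar w)}{(1+w\bar w)^2},\qquad
\cE\frac{1-w\bar w}{1+w\bar w}=\frac{-4w\bar w}{(1+w\bar w)^2}.
\]

We solve \eqref{eik} backwards from $\varphi(T,\cdot)=0$, with $\nu>0$. At $t=0$ the perturbation
is then of size $e^{-cT\kappa}$. At $t=T$ the density is of size $\kappa$, and $P$ almost vanishes if
$h$ is close to $1$.

\begin{rem}
In the variable $\log|w|$, \eqref{prof} is the classical $\tanh$--$\,{\rm sech}$ solution of the three-wave
equations of nonlinear optics \cite{ABDP}. The difficulty is to justify it over the whole interval
$[0,T]$, during which errors can be amplified exponentially in $\kappa$.
\end{rem}

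\begin{rem}
The frequency of $w$ is of size $k$ in $x$ and $k^2$ in $z$. In \eqref{norm}, the factor
$e^{-cT\kappa}$ therefore competes with $e^{\rho\omega(k^2,k)}$. This explains the definition of
$\vartheta$ and the two indices $2$ and $4$.
\end{rem}

\section{Scheme of the proof of Theorem \ref{th1}}\label{s3}

Call a datum \emph{admissible} if its components are trigonometric polynomials and
$M_0(z)=\la|E_0|^2\ra$ is positive for all $z$. Admissible data are dense in all the spaces of the
introduction. Indeed, if $\eta$ is outside the $x$-spectrum of a trigonometric polynomial $E_0$,
adding $\eps e^{i\eta\cdot x}$ to $E_0$ gives $M_0\ge\eps^2$.

Fix an admissible datum $\underline U_0$. Let $(\uE,\un)$ be the solution given by
Theorem~\ref{th2} with $\omega=1+|p|$ and $\rho=8$. The proof of that theorem, in
Section~\ref{s6}, is independent of the rest of the paper. Until the end of Section~\ref{s5},
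all constants may depend on $\underline U_0$ and $Z$.

The Cauchy--Kovalevskaya theorem gives a solution of
\[
\D_t\Phi=\tfrac12\Big(-\D_z\Phi+\sqrt{(\D_z\Phi)^2+4M_0(z-t)}\Big),\qquad\Phi(0,z)=0,
\]
which is holomorphic near $\{0\}\times\RR$, periodic in $z$ and real for real arguments. We set
$\varphi(t,z)=\Phi(t-T,z-T)$. Then \eqref{eik} holds, and at $t=T$ we have $\varphi=0$ and
$\mu=\nu=\sqrt M$. Hence there are $r,c_0,T_0\in\,]0,1]$ with the following property. For
$T\le T_0$, the functions $\varphi,\mu,\nu,\sqrt M$ are holomorphic and uniformly bounded on a
complex neighborhood of fixed width of the set $\{0\le t\le T,\ |\im z|\le3r\}$, and on this set
\begin{equation}\label{munu}
\re\mu\ge\max(c_0,|\mu|/2),\qquad\re\nu\ge\max(c_0,|\nu|/2),\qquad
\re\varphi\le-c_0(T-t).
\end{equation}
We take $T_0$ smaller than the existence time of $(\uE,\un)$.

\medbreak
Next we select $\xi$. For $j\in\ZZ$ let
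\[
\lambda_j(\eta)=|j\xi+\eta|,\qquad\Omega_j=\lambda_j^2-jk^2,\qquad
\widetilde\Omega_j=-\lambda_j^2-jk^2 .
\]
The same letters denote the associated Fourier multipliers in $x$.

\begin{lem}\label{freq}
Let $c_1=10^{-4}$. For all $L\ge16$ and all integers $N\ge1$, there is
$\xi\in\ZZ^2\cap[N,2N]^2$ such that
\begin{equation}\label{dio}
\min\big(|\Omega_1(\eta)|,|\Omega_1(\eta)-2k|\big)\ge c_1\Big(\frac{k}{|\eta|^2}+L\kappa\Big)
\qquad\text{for }\ 0<|\eta|\le\kappa/L.
\end{equation}
\end{lem}

We use this $\xi$ in \eqref{theta}, so that $\sqrt N/2\le\kappa\le2\sqrt N$. The constant $L$
will be fixed in Proposition~\ref{lin}, and $N$ is always large compared with $L$.

\medbreak
We look for a solution $E=\uE+e$, $n=\un+\kappa(b^++b^-)$, where
\begin{equation}\label{half}
\D_tb^\pm=\pm i|D_x|b^\pm\pm i\frac{\kappa}{k}|D_x|\big(|E|^2-|\uE|^2\big).
\end{equation}
Since $2\kappa^2=k$, this implies the second equation in \eqref{Z}, and
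$\D_tn=\D_t\un+i\kappa|D_x|(b^+-b^-)$. With $\tilde e$ standing for $\bar e$, we expand
\begin{equation}\label{series}
U=(e,\tilde e,b^+,b^-)=\sum_{\alpha\in\NN^2\setminus0}U_\alpha(t,z,x)\,w^{\alpha_1}\bar w^{\alpha_2}.
\end{equation}
Throughout, $\ell=\alpha_1+\alpha_2$ is the \emph{order} and $j=\alpha_1-\alpha_2$ is the
\emph{harmonic}. The series is called \emph{real} if $\tilde e_\alpha$ and $b^-_\alpha$ are the
conjugates of $e_{(\alpha_2,\alpha_1)}$ and $b^+_{(\alpha_2,\alpha_1)}$, for all $\alpha$.
The Schr\"odinger equation, its conjugate and \eqref{half} hold formally if
\begin{equation}\label{hier}
\cL_\alpha U_\alpha=\cQ_\alpha(U,U)\qquad\text{for all }\alpha,
\end{equation}
where
\begin{equation}\label{L}
\cL_\alpha\begin{pmatrix}e\\ \tilde e\\ b^\pm\end{pmatrix}=
\begin{pmatrix}
(\D_t+\D_z+\ell\kappa\mu+i\Omega_j+i\un)e+i\kappa\uE(b^++b^-)\\[2pt]
(\D_t+\D_z+\ell\kappa\mu+i\widetilde\Omega_j-i\un)\tilde e-i\kappa\uE^*(b^++b^-)\\[2pt]
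(\D_t+\ell\kappa\nu+ij\tau\mp i\lambda_j)b^\pm\mp i\kappa k^{-1}\lambda_j(\uE^*e+\uE\tilde e)
\end{pmatrix}
\end{equation}
and
\[
\cQ_\alpha(U,U')=i\kappa\sum_{\alpha'+\alpha''=\alpha}
\begin{pmatrix}
-(b^+_{\alpha'}+b^-_{\alpha'})\,e'_{\alpha''}\\[2pt]
(b^+_{\alpha'}+b^-_{\alpha'})\,\tilde e'_{\alpha''}\\[2pt]
\pm k^{-1}\lambda_j(e_{\alpha'}\tilde e'_{\alpha''})
\end{pmatrix}.
\]
These equations are invariant under the conjugation which defines real series.

For functions $f(t,z,x)$, the notation $f=O(d)$ means that for all $n',n''\in\NN$
\[
\sum_p(1+|p|)^{n'}e^{2r|p|}\sup_{0\le t\le T}|\D_t^{n''}\hat f(t,p)|\le C_{n',n''}\,d,
\]
with constants that may depend on $L$, but not on $N$, $T$ or $\alpha$. The class $O(1)$ is an
algebra. It is stable under derivatives, and under Fourier multipliers with a uniform polynomial
bound. It contains $\mu,\nu^{\pm1},M^{\pm1/2}$. It also contains $\uE$ and $\un$, whose time
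derivatives are computed from \eqref{Z}.

Let $U^0=(P-\uE+a,\ \bar P-\uE^*+\bar a,\ b,\ \bar b)$ be the real series defined by \eqref{prof}.
Its coefficients are $O(1)$ and vanish for $|j|>1$.

\begin{prop}\label{app}
There is a real series $W$, with $W_\alpha=O(\ell/\kappa)$ and $W_\alpha=0$ for $|j|>2$, such that
$U^a=U^0+W$ satisfies
\[
R_\alpha:=\cL_\alpha U^a_\alpha-\cQ_\alpha(U^a,U^a)=O(\ell^3),\qquad R_\alpha=0\ \text{ for }|j|>4 .
\]
\end{prop}

Lemma~\ref{freq} and Proposition~\ref{app} are proved in Section~\ref{s4}.

\medbreak
To correct $U^a$ we use analytic norms with decreasing radii. Let $K=L^2$, $K'\ge K$ and
$T\le r/2K'$. For functions whose Fourier coefficients are continuous in $t$, set
\[
\|u\|=\sum_{\zeta,\eta}\ \sup_{0\le t\le T}e^{(r-Kt)|\eta|+(r-K't)|\zeta|-K't}\,|\hat u(t,\zeta,\eta)|.
\]
Both radii stay above $r/2$, and $e^{K'T}\le2$. Thus $\|uv\|\le2\|u\|\,\|v\|$ and
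$\sup|u|\le2\|u\|$. For a vector attached to an index of order $\ell$, set
\[
\|(e,\tilde e,b^+,b^-)\|_\ell=\sqrt\ell\,\big(\|e\|+\|\tilde e\|\big)+\|b^+\|+\|b^-\|.
\]
Finally, introduce the multipliers
\[
\cD_1=K'(1+|\zeta|),\qquad\cD_\ell=\ell\kappa+K|\eta|+K'(1+|\zeta|)\quad\text{for }\ell\ge2 .
\]
The main estimate is the following. Its proof occupies Section~\ref{s5}.

\begin{prop}\label{lin}
There are $L$, $C$, $K'_0$ and $N_0$ such that the following holds for all $K'\ge K'_0$,
$T\le r/2K'$, $N\ge N_0$ and $\alpha\ne0$. If $\|\cD_\ell^{-1}F\|_\ell<\infty$, the problem
$\cL_\alpha V=F$, $V_{|t=0}=0$, has a solution with
\[
\|V\|_\ell\le C\|\cD_\ell^{-1}F\|_\ell .
\]
\end{prop}

The factor $\sqrt\ell$ in the norm produces a gain in the quadratic terms.

\begin{lem}\label{quad}
For $\ell\ge2$, with an absolute constant $C$,
\[
\|\cD_\ell^{-1}\cQ_\alpha(U,U')\|_\ell\le\frac C{\sqrt\ell}
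\sum_{\alpha'+\alpha''=\alpha}\|U_{\alpha'}\|_{\ell'}\|U'_{\alpha''}\|_{\ell''}.
\]
\end{lem}

\begin{proof}
For the first two components, use $\sqrt\ell\,\kappa/\cD_\ell\le\ell^{-1/2}$. For the last two, use
$\kappa\lambda_j/k\le\ell\kappa+|\eta|\le\cD_\ell$ and $\ell'\ell''\ge\ell/2$.
\end{proof}

This gain allows us to sum \eqref{series} for every $h<1$.

\begin{cor}\label{exact}
Let $0<h<1$ and $\eps>0$. There are $T_*>0$ and $N_*$ such that, for $T\le T_*$ and $N\ge N_*$,
the system \eqref{Z} has a smooth solution on $[0,T]\times\TT$, analytic in $(z,x)$, which satisfies
\begin{equation}\label{asym}
|E-P-a|\le\eps,\qquad|n-\un-2\kappa\,\re b|\le\eps\kappa,
\end{equation}
with $P,a,b$ given by \eqref{prof} and \eqref{w}. If $\omega(p)=o(|p|)$ at infinity, its datum $U_0$
satisfies
\begin{equation}\label{small}
\|U_0-\underline U_0\|_{\omega,\rho}\le C_{\omega,\rho}\,N^2\sum_{\ell\ge1}\ell^2
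\exp\Big(-\ell\big(\tfrac12c_0T\sqrt N-9\rho\,\omega(N^2,N)\big)\Big).
\end{equation}
\end{cor}

\begin{proof}
{\bf a)} For $U=U^a+V$, the equations \eqref{hier} read
\[
\cL_\alpha V_\alpha=-R_\alpha+\cQ_\alpha(U^a,V)+\cQ_\alpha(V,U^a)+\cQ_\alpha(V,V).
\]
The right-hand side involves only coefficients of $V$ of order less than $\ell$. We solve by
induction on $\ell$, with $V_{|t=0}=0$, using Proposition~\ref{lin} for $j\ge0$. For $j<0$ we define
$V_\alpha$ by conjugation, and for $j=0$ we average the solution with its conjugate. Thus $V$ is real.

Let $y_\ell$ be the sum of the norms $\|V_\alpha\|_\ell$ over the indices of order $\ell$. By
Proposition~\ref{app} and Lemma~\ref{quad},
\begin{equation}\label{rec}
y_\ell\le\frac{C\ell^4}{K'}+\frac C{\sqrt\ell}\sum_{\ell'+\ell''=\ell}(\ell'^2+y_{\ell'})\,y_{\ell''},
\end{equation}
with $C$ independent of $K'$, $T$ and $N$. Fix $h_1\in\,]h,1[$ and put
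$S_n=\sum_{\ell\le n}y_\ell h_1^\ell$. Choose $\ell_1$ such that
$C\ell_1^{-1/2}(1+\sum\ell^2h_1^\ell)\le1/2$. By \eqref{rec} and induction, $y_\ell\le C_\ell/K'$ for each
$\ell$. Use this for $\ell\le\ell_1$, and \eqref{rec} for $\ell>\ell_1$. We obtain a constant $C'$, independent of
$K'$, $T$ and $N$, such that $S_{\ell_1}\le C'/K'$ and
\[
S_n\le C'/K'+\tfrac12S_{n-1}\qquad\text{if }n>\ell_1\text{ and }S_{n-1}\le1.
\]
If $K'\ge2C'$, it follows that $S_n\le2C'/K'$ for all $n$.

\medbreak
{\bf b)} By \eqref{munu}, $|w|\le h$ on $[0,T]\times\TT$. On a thin complex neighborhood of $\TT$, depending
on $N$, the extensions of $w$ and $\bar w$ are bounded by a number smaller than $h_1$. So \eqref{series}
converges there, uniformly in $t$. It can be differentiated term by term in $t$, since by \eqref{hier}
this costs only a polynomial factor in $\ell$. The sum therefore gives a solution of \eqref{Z}, analytic in
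$(z,x)$ and hence smooth in $t$. Moreover, $|U-U^0|\le C_h(1/K'+1/\kappa)$ pointwise. This gives
\eqref{asym} if we fix $K'$ large, set $T_*=r/2K'$ and take $N_*$ large.

\medbreak
{\bf c)} At $t=0$ we have $U=U^a$. The term of index $\alpha$ is the product of the plane wave of
frequency $jp_N$, where $p_N=(-m,\xi)$, by $f_\alpha=h^\ell e^{\ell\kappa\varphi(0,z)}U^a_\alpha(0)$. By
\eqref{munu} and Cauchy's estimates,
\[
\sum_pe^{2r|p|}|\hat f_\alpha(p)|\le C\ell\,e^{-c_0T\ell\kappa}.
\]
For large $N$ we have $m\le9N^2$ and $k\le9N$. Hence
\[
\omega(jp_N+p)\le9\ell\,\omega(N^2,N)+\omega(p),\qquad\Lambda(jp_N+p)\le C\ell N(1+|p|).
\]
Since $\beta\le\Lambda$ and $(1+|p|)e^{\rho\omega(p)-2r|p|}$ is bounded, \eqref{small} follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th1}$]
Since $\vartheta(\omega)=0$, we have $\omega(N^2,N)=o(\sqrt N)$ along a sequence of integers $N$. The
inequality $\omega(p)\le(1+|p|/N)\,\omega(N^2,N)$ then shows that $\omega(p)=o(|p|)$. For fixed $T$, the
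right-hand side of \eqref{small} tends to $0$ along this sequence.

At $t=T$ we have $w=he^{i\theta}$ and $\nu=\sqrt M$. Therefore $\|P(T)\|_{L^2}\le(1-h^2)\|\uE(0)\|_{L^2}$ and,
as $N\to\infty$,
\[
\|a(T)\|_{H^{-1}}\to0,\qquad
\|2\re b(T)\|_{L^1}\to\frac{8h}{\pi(1+h^2)}\|\uE(T)\|_{L^1}.
\]
The norm $\|\uE(T)\|_{L^1}$ is bounded from below for $T\le T_0$, because $\uE$ is bounded and its $L^2$ norm
is a positive constant. By \eqref{asym}, $\|n(T)\|_{L^1}\ge c\kappa$ if $\eps$ is small and $N$ is large.

Given $U_0$ and $q$, choose an admissible $\underline U_0$ within $1/q$ of $U_0$. Then choose $h$ with
$1-h^2\le1/q$, then $\eps\le1/q$ small enough, then $T_q\le\min(T_*,1/q)$, and finally $N$ large in the
sequence. We obtain solutions which satisfy \eqref{c1}, \eqref{c2} and $\|E_q(T_q)\|_{H^{-1}}\to0$. The
conservation of the $L^2$ norm of $E_q$ gives \eqref{c3}.

For $H^s$ and $C^\infty$, choose $\underline U_0$ close to $U_0$ in that topology, and apply \eqref{small} with
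$\omega=1+|p|^{1/5}$, which defines a stronger one.
\end{proof}

\begin{rem}
For the critical weight $\omega=1+|p|^{1/4}$, the right-hand side of \eqref{small} tends to $0$ as soon as
$T\ge C\rho$. Thus the time of order $\rho$ during which Theorem~\ref{th2} gives uniform bounds is also
optimal as $\rho\to0$.
\end{rem}

\section{The approximate solution}\label{s4}

\begin{proof}[Proof of Lemma $\ref{freq}$]
Fix $\eta\ne0$ and let $d=\max(|\eta_1|,|\eta_2|)$, say $d=|\eta_1|$. On the square $[N,2N]^2$ we have
$\xi_1/|\xi|\le2/\sqrt5$. Hence the functions
\[
\Omega_1(\eta)=2\xi\cdot\eta+|\eta|^2,\qquad\Omega_1(\eta)-2|\xi|
\]
are monotone in $\xi_1$, with derivatives of modulus at least $2d-4/\sqrt5\ge d/5$. The right-hand side of
\eqref{dio} is at most $B_d=3c_1(N/d^2+L\sqrt N)$. So $\eta$ excludes at most $2(N+1)(10B_d/d+1)$ values of
$\xi$. There are $8d$ vectors $\eta$ for each $d$, and only $d\le2\sqrt N/L$ matters. The total number of
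excluded values is at most
\[
16(N+1)\sum_{d\le2\sqrt N/L}(10B_d+d)\le16(N+1)\Big(120c_1N+\frac{4N}{L^2}\Big)<(N+1)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition $\ref{app}$]
{\bf a)} We compute the series $\cL U^0-\cQ(U^0,U^0)$. Multiplying the coefficients of a series by $\ell$
amounts to applying $\cE$. Recall that $P,a,b$ belong to the harmonics $0,1,1$ respectively.

We have $\Omega_0=|\eta|^2$ and $\Omega_1(0)=0$, and the coefficients of $a$ do not depend on $x$. Hence, up to
a series with coefficients $O(1)$, the first component is
\[
\kappa\big(\mu\,\cE(P+a)+i(b+\bar b)(P+a)\big).
\]
By \eqref{3w}, this equals
\begin{equation}\label{nr}
i\kappa\big(bP-\la bP\ra\big)+i\kappa\,ba+i\kappa\,\bar bP,
\end{equation}
where the mean acts on the coefficients. The three terms belong to the harmonics $1$, $2$ and $-1$.

In the last two components, $\kappa k^{-1}\lambda_j$ acts on
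\[
(P\bar P+a\bar a-\uE\,\uE^*)+a\bar P+\bar aP,
\]
whose coefficients are $O(\ell)$. The bracket belongs to the harmonic $0$, where
$\kappa k^{-1}\lambda_0=|\eta|/2\kappa$. It contributes $O(\ell)$. In the harmonic $1$ we have
$|\lambda_1-k|\le|\eta|$ and $|\tau-k|\le1/Z$. So, up to coefficients $O(\ell)$, the $b^+$ component is
$\kappa(\nu\,\cE b-ia\bar P)=0$, and the $b^-$ component is $i\kappa\,a\bar P$. The remaining terms are the
conjugates of those just computed.

\medbreak
{\bf b)} Thus the residual of $U^0$ is $\kappa F_\alpha+O(\ell)$, where $F_\alpha=O(\ell)$ and $\kappa F$ consists of
\eqref{nr}, of $i\kappa\,a\bar P$, and of their conjugates. In the component and harmonic of each of these four
terms, the diagonal of \eqref{L} contains a multiplier $i\,d(\eta)$, where respectively
\[
d=\Omega_1,\qquad\Omega_2,\qquad\Omega_{-1},\qquad\tau+\lambda_1 .
\]
For $|\eta|\le\kappa/L$ we have $|d(\eta)|\ge c_1k/(1+|\eta|)^2$. This is clear in the last three cases. In the first
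case it is \eqref{dio}, since the mode $\eta=0$ is absent. For each of the four terms, define a corrector in
the same component by
\[
\widehat W_\alpha=\frac{i\kappa}{d(\eta)}\,\mathbf 1_{\{|\eta|\le\kappa/L\}}\,\widehat F_\alpha,
\]
and complete $W$ by conjugation. As $\kappa/k=1/2\kappa$, we have $W_\alpha=O(\ell/\kappa)$.

The term $i\,d\,W_\alpha$ cancels $\kappa F_\alpha$ for $|\eta|\le\kappa/L$. The rest of $\kappa F_\alpha$ is $O(\ell)$, because
$\kappa\le L|\eta|$ there. All the other terms of $\cL_\alpha W_\alpha$ are $O(\ell^2)$. Finally, each of
$\cQ_\alpha(U^0,W)$, $\cQ_\alpha(W,U^0)$ and $\cQ_\alpha(W,W)$ is a sum of at most $5\ell$ terms which are $O(\ell^2)$,
and it vanishes for $|j|>4$.
\end{proof}

We record a consequence for $\alpha=(1,0)$, where $\cQ_\alpha=0$. The vector $Y=U^a_{(1,0)}/2\sqrt M$ satisfies
\begin{equation}\label{Y}
Y=(1,\,0,\,i\uE^*/\nu,\,0)+O(1/\kappa),\qquad\cL_{(1,0)}Y=O(1).
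\end{equation}

\section{The linear equations}\label{s5}

By conjugation, it is enough to prove Proposition~\ref{lin} for $j\ge0$. All Cauchy data in this section
are zero.

We first treat $z$ as a parameter. The coefficients of \eqref{L}, including $\uE^*$, extend holomorphically to
the strip $|\im z|<2r$, and there $\la\uE\,\uE^*\ra=\mu\nu$. Let $\cL(z)$ be the operator in $(t,x)$ obtained by
deleting $\D_z$ from \eqref{L}. For $u=\sum u_\eta(t)e^{i\eta\cdot x}$, $\sigma\ge1$ and $T\le r/K$, set
\[
|u|_\sigma=\sum_\eta\sup_{0\le t\le T}e^{(r-Kt)|\eta|-\sigma t}|u_\eta(t)|,\qquad
D_\sigma=\ell\kappa+K|\eta|+\sigma .
\]
For vectors, the first two components carry the factor $\sqrt\ell$ as before. These norms are equivalent for
different $\sigma$. What matters is that the estimates below are uniform in $\sigma$.

If $f$ is one of the coefficients $\uE,\uE^*,\un,\mu,\nu$, then
\begin{equation}\label{mult}
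|fu|_\sigma\le C|u|_\sigma,\qquad|(f-f_{|t=0})u|_\sigma\le CT|u|_\sigma .
\end{equation}
For $\re A>0$, let $I_Af(t)=\int_0^te^{-A(t-t')}f(t')\,dt'$. On the mode $\eta$, its norm for $|\cdot|_\sigma$ satisfies
\begin{equation}\label{I}
\|I_A\|\le\frac1{\re A+K|\eta|+\sigma}.
\end{equation}
Moreover,
\begin{equation}\label{res}
(B-A)\,I_AI_B=I_A-I_B .
\end{equation}

\begin{prop}\label{frozen}
There are $L,C,\sigma_0,T_1$ and $N_0$ such that, for $T\le T_1$, $N\ge N_0$ and all $\alpha\ne0$ with $j\ge0$, the
operator $\cL(z)$ has a right inverse $G(z)$, holomorphic and periodic in $|\im z|<2r$, which satisfies for all
$\sigma\ge\sigma_0$
\[
|G(z)F|_\sigma\le C|D_\sigma^{-1}F|_\sigma\quad\text{if }\ell\ge2,\qquad\quad
|G(z)F|_\sigma\le\frac C\sigma|F|_\sigma\quad\text{if }\ell=1 .
\]
\end{prop}

\begin{proof}
The inverse will be built from the operators $I_A$ by uniformly convergent Neumann series, whose terms do not
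depend on $\sigma$. Holomorphy and periodicity in $z$ follow from this. In steps a), b) and c), the constants
$C$ do not depend on $L$.

\medbreak
{\bf a) Large orders.} Let $\mu_0,\nu_0,\uE_0,\uE_0^*$ be the values at $t=0$. Let $\cL^d$ be the diagonal operator with entries
\[
\D_t+\ell\kappa\mu_0+i\Omega_j,\qquad\D_t+\ell\kappa\mu_0+i\widetilde\Omega_j,\qquad
\D_t+\ell\kappa\nu_0+ij\tau\mp i\lambda_j .
\]
By \eqref{munu} and \eqref{I}, $|(\cL^d)^{-1}F|_\sigma\le C|D_\sigma^{-1}F|_\sigma$. By \eqref{mult} and the inequalities
$\kappa/D_\sigma\le1/\ell$ and $\kappa\lambda_j/k\le D_\sigma$,
\[
|D_\sigma^{-1}(\cL(z)-\cL^d)U|_\sigma\le C\big(T+\kappa^{-1}+\ell^{-1/2}\big)|U|_\sigma .
\]
This proves the result for $\ell\ge\ell_0$, with $\ell_0$ independent of $L$. From now on $\ell<\ell_0$.

\medbreak
{\bf b) A model operator.} Put
\[
A=\ell\kappa\mu_0+i\Omega_j,\quad\widetilde A=\ell\kappa\mu_0+i\widetilde\Omega_j,\quad
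B^+=\ell\kappa\nu_0,\quad B^-=\ell\kappa\nu_0+2ijk,
\]
and, with $v=b^++b^-$,
\[
\cL^0U=\begin{pmatrix}
(\D_t+A)e+i\kappa\uE_0v\\
(\D_t+\widetilde A)\tilde e-i\kappa\uE_0^*v\\
(\D_t+B^\pm)b^\pm\mp ij\kappa(\uE_0^*e+\uE_0\tilde e)
\end{pmatrix}.
\]
Since $|\lambda_j-jk|\le|\eta|$ and $|\tau-k|\le1/Z$,
\begin{equation}\label{pert}
|D_\sigma^{-1}(\cL(z)-\cL^0)U|_\sigma\le C\big(T+\kappa^{-1}+K^{-1}\big)|U|_\sigma .
\end{equation}
The equation $\cL^0U=(f,\tilde f,f^+,f^-)$ reads
\begin{equation}\label{elim}
\begin{gathered}
e=I_A(f-i\kappa\uE_0v),\qquad\tilde e=I_{\widetilde A}(\tilde f+i\kappa\uE_0^*v),\\
b^\pm=I_{B^\pm}\big(f^\pm\pm ij\kappa(\uE_0^*e+\uE_0\tilde e)\big).
\end{gathered}
\end{equation}
The numbers $B^\pm$ do not depend on $\eta$, so $I_{B^\pm}$ commutes with $\uE_0$ and $\uE_0^*$. Eliminating $e$ and
$\tilde e$, we find $v=\cK v+H$, where $|H|_\sigma\le C|D_\sigma^{-1}\cL^0U|_\sigma$ and
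\[
\cK=j\sum_\pm\pm\Big(\uE_0^*\,\big(\kappa^2I_{B^\pm}I_A\big)\,\uE_0
-\uE_0\,\big(\kappa^2I_{B^\pm}I_{\widetilde A}\big)\,\uE_0^*\Big).
\]
Conversely, any solution $v$ determines a solution $U$ through \eqref{elim}, with
$|U|_\sigma\le C(|v|_\sigma+|D_\sigma^{-1}\cL^0U|_\sigma)$.

If $j=0$, then $\cK=0$. Let $j\ge1$. We estimate the four inner operators mode by mode. If $|\eta|>\kappa/L$, then
$K|\eta|>L\kappa$, and by \eqref{I} their norms are at most $C/L^2$. If $|\eta|\le\kappa/L$, consider the four numbers
\[
\Omega_j,\qquad\Omega_j-2jk,\qquad\widetilde\Omega_j,\qquad\widetilde\Omega_j-2jk .
\]
For large $N$, the last two have modulus at least $k^2$, and so do the first two when $j\ge2$. When $j=1$, we use
\eqref{dio} for $\eta\ne0$, and $|\Omega_1(0)-2k|=2k$. Hence all four have modulus at least $c_1L\kappa$, with the single
exception of $\Omega_1(0)=0$. Apart from this exception, $|A-B^\pm|$ and $|\widetilde A-B^\pm|$ exceed $c_1L\kappa/2$ if
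$L$ is large, and \eqref{res} and \eqref{I} bound the norms by $C/L$. Therefore
\begin{equation}\label{K0}
\|\cK-\cK_0\|\le C/L,
\end{equation}
where $\cK_0=0$ for $j\ne1$ and, for $j=1$,
\[
\cK_0v=\uE_0^*\,J\la\uE_0v\ra,\qquad J=\kappa^2I_{\ell\kappa\nu_0}I_{\ell\kappa\mu_0}.
\]

\medbreak
{\bf c) The orders $2\le\ell<\ell_0$.} If $j=1$, then $\ell$ is odd, so $\ell\ge3$. Since $\la\uE_0\uE_0^*\ra=\mu_0\nu_0$,
\[
\cK_0^{n+1}v=\uE_0^*\,(\mu_0\nu_0J)^nJ\la\uE_0v\ra,\qquad
\|\mu_0\nu_0J\|\le\frac{|\mu_0\nu_0|}{\ell^2\,\re\mu_0\,\re\nu_0}\le\frac49 .
\]
Thus, for every $j$, $1-\cK_0$ has an inverse bounded independently of $L$. By \eqref{K0}, so does $1-\cK$ for
large $L$. Hence $|(\cL^0)^{-1}F|_\sigma\le C|D_\sigma^{-1}F|_\sigma$. By \eqref{pert}, the same holds for $\cL(z)$ if $L$ and
$N$ are large and $T$ is small.

\medbreak
{\bf d) The order $\ell=1$.} Here $j=1$. The vector $Y$ of \eqref{Y} is an almost neutral mode, and we treat it
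separately. For $V$ with first component $e$, define
\[
\cL^\flat V=\cL(z)V+\kappa\nu\la e\ra Y .
\]
Compare this operator with the model $\cL^0V+\kappa\la e\ra(\nu_0,0,i\uE_0^*,0)$. By \eqref{Y}, the difference satisfies
\eqref{pert} with an additional term $C_L\kappa^{-1}|V|_\sigma$. The new model differs from $\cL^0$ in two ways.
On the mode $\eta=0$, $A$ is replaced by $\kappa(\mu_0+\nu_0)$. In the equation for $b^+$, $e$ is replaced by
$e-\la e\ra$, which removes exactly the term $\cK_0$. So step b) gives $\|\cK\|\le C/L$, with $C$ independent of $L$.

We now fix $L$, large enough for this step and the previous ones. Then we take $T_1$ small and $N_0$ large.
The operator $\cL^\flat$ is invertible, and $V=(\cL^\flat)^{-1}F'$ satisfies
\[
|V|_\sigma\le C|D_\sigma^{-1}F'|_\sigma\le C(\kappa+\sigma)^{-1}|F'|_\sigma .
\]
Set $\chi(t)=\kappa\int_0^t\nu\la e\ra\,dt'$ and $U=V+\chi Y$. Then
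\[
|\chi|_\sigma+|U|_\sigma\le\frac C\sigma|F'|_\sigma,\qquad
\cL(z)U=\cL^\flat V+\chi\,\cL(z)Y=F'+\chi\,\cL(z)Y .
\]
By \eqref{Y}, $\cL(z)Y=O(1)$. So the map $F'\mapsto\chi\,\cL(z)Y$ has norm at most $C/\sigma\le1/2$ for $\sigma\ge\sigma_0$.
A last Neumann series solves $F'+\chi\,\cL(z)Y=F$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{lin}$]
Take $K'_0\ge\max(K,\sigma_0)$ with $r/2K'_0\le\min(T_0,T_1)$. Put $\sigma(\zeta)=K'(1+|\zeta|)$. For
$u=\sum u_\zeta(t,x)e^{i\zeta z}$ we have
\[
\|u\|=\sum_\zeta e^{r|\zeta|}|u_\zeta|_{\sigma(\zeta)} .
\]
Since $0\le r-K't\le r$, every function $v(t,x)$ satisfies
\[
e^{r|\zeta+\zeta'|}|v|_{\sigma(\zeta+\zeta')}\le e^{r|\zeta'|}e^{r|\zeta|}|v|_{\sigma(\zeta)} .
\]
Expand $G(z)=\sum G_{\zeta'}e^{i\zeta'z}$. By Cauchy's formula, $G_{\zeta'}$ satisfies the estimates of
Proposition~\ref{frozen} with the extra factor $e^{-3r|\zeta'|/2}$. Hence the function $GF:z\mapsto G(z)F(z)$ satisfies
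\[
\|GF\|_\ell\le\sum_{\zeta,\zeta'}e^{r|\zeta'|}e^{r|\zeta|}|G_{\zeta'}F_\zeta|_{\sigma(\zeta)}
\le C\|\cD_\ell^{-1}F\|_\ell,
\]
with $C$ independent of $K'$. It remains to find $V=(e,\tilde e,b^+,b^-)$ such that
\[
V=G\big(F-\D_z(e,\tilde e,0,0)\big).
\]
As $|\zeta|/\cD_\ell\le1/K'$, the right-hand side is a contraction of ratio at most $1/2$ when $K'\ge2C$.
\end{proof}

\section{The well-posed range}\label{s6}

We prove Theorem~\ref{th2}. In the resonant region, a decreasing exponential weight, in the manner of \cite{FT},
gains half a derivative in each equation. Elsewhere, we trade space derivatives for a time derivative, as in
\cite{OT} and \cite{CM}.

Since $\vartheta(\omega)>0$ and $\omega\ge1$, we have $\omega(N^2,N)\ge c(1+N)^{1/2}$ for all real $N\ge0$. By monotonicity,
\begin{equation}\label{og}
\omega(p)\ge c\,g(p).
\end{equation}
Let $K\ge1$ and $\Lambda_0\ge1$ be new parameters, and let $T=\min(1,\rho/2K)$. Define
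\[
[u]_p=\sup_{0\le t\le T}e^{(\rho-Kt)\omega(p)}|\hat u(t,p)|,
\]
and, for $u=(E,n)$ with $n$ real,
\[
\|u\|_*=\sum_p\Big(\Lambda[E]_p+\frac{\Lambda}{(\Lambda+\Lambda_0)^2}[\D_tE]_p
+\beta[n]_p+\frac\beta{1+|\eta|}[\D_tn]_p\Big).
\]
By subadditivity, $[uv]_p\le\sum_{p_1+p_2=p}[u]_{p_1}[v]_{p_2}$. By \eqref{og}, an integration from $0$ to $t$ against
a bounded kernel gains the factor $C/K\omega\le C/Kg$.

Duhamel's formula puts the problem in the form $u=u^{\rm lin}+\cB(u,u)$. The free solution satisfies
$\|u^{\rm lin}\|_*\le C\|U_0\|_{\omega,\rho}$. The bilinear map $\cB(u,u')=(E'',n'')$ is given by
\begin{align*}
\hat E''(t,p)&=-i\int_0^te^{-i(t-t')(\zeta+|\eta|^2)}\,\widehat{nE'}(t',p)\,dt',\\
\hat n''(t,p)&=-\int_0^t|\eta|\sin\big((t-t')|\eta|\big)\,\widehat{\re(E\overline{E'})}(t',p)\,dt' .
\end{align*}

\begin{lem}\label{bil}
There is $C$, depending only on $\omega$, such that
\[
\|\cB(u,u')\|_*\le C\Big(\frac1{\Lambda_0}+\frac{\Lambda_0^2}K\Big)\|u\|_*\|u'\|_* .
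\]
\end{lem}

\begin{proof}
Let $p=p_1+p_2$, and let the indices $1$ and $2$ denote evaluation at $p_1$ and $p_2$. For the wave part,
\[
\beta[n'']_p+\frac\beta{1+|\eta|}[\D_tn'']_p\le\frac{C\beta|\eta|}{Kg}\,[\re(E\overline{E'})]_p
\le\frac{C\Lambda}K\,[\re(E\overline{E'})]_p,
\]
and we conclude with $\Lambda\le\Lambda_1\Lambda_2$. Next we estimate the contribution of $\hat n(p_1)\hat E'(p_2)$ to
$\Lambda[E'']_p$. It is always at most $(C\Lambda/Kg)[n]_{p_1}[E']_{p_2}$.

\medbreak
{\bf a)} If $\Lambda\le\max(\Lambda_0,100\Lambda_2)$, then $\Lambda/g\le100\Lambda_0\beta_1\Lambda_2$, which suffices.

\medbreak
In the other cases $\Lambda>\max(\Lambda_0,100\Lambda_2)$, and so $\Lambda/2\le\Lambda_1\le2\Lambda$.

\medbreak
{\bf b)} If $|\zeta|^{1/2}\ge\Lambda/4$, then $|\zeta_1|^{1/2}\ge\Lambda/5$. Hence $g\ge c(1+|\eta|)^{1/2}$ and
$\beta_1\ge c\Lambda(1+|\eta_1|)^{-1/2}$. It follows that
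\[
\frac\Lambda g\le C\beta_1\Big(\frac{1+|\eta_1|}{1+|\eta|}\Big)^{1/2}\le C\beta_1\Lambda_2,
\]
which again suffices.

\medbreak
{\bf c)} If $|\zeta|^{1/2}<\Lambda/4$, then $|\eta|\ge\Lambda/2$ and $\zeta+|\eta|^2\ge\Lambda^2/8$. We integrate by parts in $t'$.
The contribution is at most
\[
\frac C\Lambda\Big([n]_{p_1}[E']_{p_2}+\frac1K[\D_tn]_{p_1}[E']_{p_2}+\frac1K[n]_{p_1}[\D_tE']_{p_2}\Big).
\]
For the three terms we use, respectively,
\[
\frac1\Lambda\le\frac1{\Lambda_0},\qquad\frac1\Lambda\le\frac2{1+|\eta_1|},\qquad
\frac1\Lambda\le\frac{4\Lambda_0^2\,\Lambda_2}{(\Lambda_2+\Lambda_0)^2}.
\]

\medbreak
Summing over $p_1$ and $p_2$ gives the bound for $\sum\Lambda[E'']_p$. Finally, the equation gives
$[\D_tE'']_p\le\Lambda^2[E'']_p+[nE']_p$, and $\Lambda(\Lambda+\Lambda_0)^{-2}\le1/\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th2}$]
Given $A$, choose $\Lambda_0$ and then $K$ so large that $u\mapsto u^{\rm lin}+\cB(u,u)$ is a contraction of a ball of
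radius $CA$. Its fixed point is a Lipschitz function of $U_0$. It belongs to $\XX^\omega_{\rho/2}(T)$ because $KT\le\rho/2$.

Consider two solutions in $\XX^\omega_{\rho'}(T)$ with the same datum. Define $\|\cdot\|_*$ with $\rho'$ in place of
$\rho$, on $[0,\min(T,\rho'/2K)]$. Expressing $\D_tE$ by the equation, we see that the norms of both solutions are
bounded independently of $K$ and $\Lambda_0$. By Lemma~\ref{bil}, for suitable $\Lambda_0$ and $K$, the solutions agree on
that interval. Repeating the argument with the same time step gives uniqueness on $[0,T]$.
\end{proof}

\section{Non-existence in Sobolev spaces}\label{s7}

We prove Theorem~\ref{th3}. Let $\cH=H^s\times H^{s'}\times H^{s''}$. For an integer $J\ge1$, let $S_J$ be the set of data
having a solution of norm at most $J$ in $L^\infty([0,1/J];H^s\times H^{s'})$. It suffices to show that each $S_J$ is
nowhere dense. Suppose that $S_J$ is dense in a ball of $\cH$. We may assume that the center
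$U_0=(E_0,n_0,n_1)$ of the ball is admissible. We shall produce a bounded solution of the linearized three-wave
system which is forced to grow exponentially.

\medbreak
{\bf a) Choice of the data.} Take $\xi$ from Lemma~\ref{freq} with $L=16$, and let $N\to\infty$. We keep the notations
\eqref{theta} and $p_N=(-m,\xi)$, so that $|p_N|$ is comparable to $k^2$. Let $\theta_0=\xi\cdot x-mz$. We distinguish two cases:
\begin{itemize}
\item[(i)] if $s'\ge s-1/4$, put $\delta=k^{-2s}$ and add $\eps\delta e^{i\theta_0}$ to $E_0$;
\item[(ii)] if $s'<s-1/4$, put $\delta=k^{-2s'}/\kappa$ and add $2\eps\kappa\delta\,\re(\overline{E_0}\,e^{i\theta_0})$ to $n_0$.
\end{itemize}
In both cases
\begin{equation}\label{delta}
k^{-2s}\le C\delta,\qquad k^{-2s'}\le C\kappa\delta,
\end{equation}
and the perturbation has norm at most $C\eps$ in $\cH$. Fix $\eps>0$ small. Then $S_J$ contains a datum within
$e^{-N}$ of the perturbed one. Let $(E_N,n_N)$ be a corresponding solution, of norm at most $J$.

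Since $s+s'\ge0$, each Fourier coefficient of $n_NE_N$ is bounded. So each Fourier coefficient of $E_N$ is Lipschitz in
$t$, uniformly in $N$. Moreover $E_N(0)\to E_0$ in $L^2$, and $E_N$ is bounded in $H^s$ with $s>0$. Hence, in the fast time $t'=\kappa t$,
\begin{equation}\label{strong}
E_N(t'/\kappa)\to E_0\quad\text{in }L^2,\ \text{locally uniformly in }t'\ge0 .
\end{equation}

\medbreak
{\bf b) Weak limits.} For a function $u$ and $t=t'/\kappa\le1/J$, set
\[
\Pi u(t',p)=e^{-i\tau t}\,\hat u(t,p_N+p)\quad\text{if }|p|\le|p_N|/2,
\]
and set $\Pi u=0$ otherwise. By \eqref{delta}, the sequences
\[
a_N=\delta^{-1}\Pi E_N,\qquad\tilde a_N=\delta^{-1}\Pi\overline{E_N},\qquad b_N=(\kappa\delta)^{-1}\Pi n_N
\]
are bounded in $L^\infty(\RR_+;\ell^2)$. Along a subsequence, they converge weakly-$*$ to the Fourier coefficients of
functions $a,\tilde a,b\in L^\infty(\RR_+;L^2(\TT))$.

Fix $p$. In the convolution $\sum_{p'}\hat n_N(p_N+p-p')\hat E_N(p')$, consider first the terms with $|p'|>|p_N|/4$. By the
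Cauchy--Schwarz inequality and \eqref{delta}, their sum is at most
\[
CJ^2k^{-2s}\max(1,k^{-2s'})=o(\kappa\delta).
\]
In the other terms, \eqref{strong} allows us to pass to the limit. Thus, on bounded intervals of $t'$,
\[
f_N:=(\kappa\delta)^{-1}\Pi(n_NE_N)(\cdot,p)\quad\text{is bounded and tends weakly to }\widehat{E_0b}(p).
\]
Similarly, $\tilde f_N:=(\kappa\delta)^{-1}\Pi(n_N\overline{E_N})(\cdot,p)$ is bounded. In the convolution which gives $|E_N|^2$, the
terms where both frequencies exceed $|p_N|/4$ contribute at most $Ck^{-4s}=o(\delta)$. Thus
\[
q_N:=\delta^{-1}\Pi(|E_N|^2)(\cdot,p)\quad\text{is bounded and tends weakly to }
\widehat{\overline{E_0}a}(p)+\widehat{E_0\tilde a}(p).
\]

\medbreak
{\bf c) The limit equations.} Write $b_N=b_N^++b_N^-$, with
\[
b_N^\pm=\frac1{2\kappa\delta}\Big(\Pi n_N\pm\frac{\Pi\D_tn_N}{i\lambda_1}\Big).
\]
At the fixed frequency $p=(\zeta,\eta)$, the system \eqref{Z} gives
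\begin{align*}
\D_{t'}a_N+i\kappa^{-1}(\zeta+\Omega_1)\,a_N&=-if_N,\\
\D_{t'}\tilde a_N+i\kappa^{-1}(\zeta+\widetilde\Omega_1)\,\tilde a_N&=i\tilde f_N,\\
\D_{t'}b_N^\pm+i\kappa^{-1}(\tau\mp\lambda_1)\,b_N^\pm&=\pm ik^{-1}\lambda_1\,q_N .
\end{align*}
By our choice of the data, the initial values converge. So all the unknowns are bounded on bounded intervals.

The coefficients $\kappa^{-1}|\widetilde\Omega_1|$ and $\kappa^{-1}(\tau+\lambda_1)$ tend to infinity. By \eqref{dio}, so does
$\kappa^{-1}|\Omega_1(\eta)|$ when $\eta\ne0$. Dividing the equations by these coefficients, we find that $\tilde a=0$, that
$b_N^-\rightharpoonup0$, and that $a$ does not depend on $x$.

In the equation for $a_N$ with $\eta=0$, and in the equation for $b_N^+$, the coefficients tend to $0$. These sequences are
uniformly Lipschitz on bounded intervals, so their initial values pass to the limit. We obtain
\[
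\D_{t'}a=-i\la E_0b\ra,\qquad\D_{t'}b=i\overline{E_0}\,a,
\]
with $(a,b)(0)=(\eps,0)$ in case (i), and $(a,b)(0)=(0,\eps\overline{E_0}/2)$ in case (ii). Hence $\D_{t'}^2a=M_0(z)a$, and
\[
a=\eps\cosh\big(t'\sqrt{M_0}\big)\qquad\text{or}\qquad a=-\frac{i\eps}2\sqrt{M_0}\,\sinh\big(t'\sqrt{M_0}\big).
\]
Since $M_0>0$, neither function belongs to $L^\infty(\RR_+;L^2(\TT))$. This contradiction proves Theorem~\ref{th3}. \qed

\end{document}
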